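\documentclass{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\grt}{\mathfrak{grt}}
\newcommand{\Assoc}{\mathrm{Assoc}}
\newcommand{\nat}{\mathit{nat}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ser}[1]{\langle\!\langle #1\rangle\!\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{On denominators of Drinfeld associators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Alekseev, Podkopaeva and \v Severa
that natural rational associators exist and that every truncated natural
associator extends to all degrees. The $p$-adic estimate is read off from a
closed formula for the associator fixed by a Galois element. The passage to
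$\Q$ is the local--global principle for linear equations over $\Z$. The same
proof gives the extension property for a sharper bound, a case which these
authors left open.
\end{abstract}

\maketitle

\section{Introduction}

A Drinfeld associator is a group-like series in two non-commuting variables
which solves the pentagon and hexagon equations. Drinfeld \cite{Dr} showed
that its coefficients can be chosen in $\Q$. Their denominators control those
of the Kontsevich knot invariant, which were first studied by Le \cite{Le}.

For a prime $p$ and $n\geq1$, put
\[
b_p(n)=\Big[\frac{pn}{(p-1)^2}-\frac1{p-1}\Big],\qquad
D(n)=\prod_{p}p^{b_p(n)},
\]
where brackets stand for the integer part. Note that $b_p(n)\geq 0$, with
equality for $p>n+1$. Alekseev, Podkopaeva and \v Severa \cite{APS} call a
rational associator $\Phi=1+\Phi_1+\Phi_2+\cdots$ \emph{natural} if
$D(n)\Phi_n$ has integer coefficients for all $n\geq1$. Their main theorem says
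that natural associators exist, and that a natural associator given up to some
degree can always be completed. The aim of this note is a simpler proof of both
statements (Theorem \ref{main}).

We start, as they do, from a $p$-adic associator $\Phi$ fixed by a Galois
element with cyclotomic character $\lambda$. This element also acts on power
series by a \emph{linear} operator $T$, and we show that
\begin{equation}\label{intro}
\prod_{j=0}^{n-1}\frac{T-\lambda^j}{\lambda^n-\lambda^j}\,(1)
=\Phi_n+\text{terms of higher degree}.
\end{equation}
Since $T$ preserves a lattice, this formula displays the denominator of
$\Phi_n$. Next, extending a rational associator by one degree means solving a
linear system. We solve it in the prescribed lattice over every $\Z_p$, and
hence over $\Z$.

In \cite{APS}, the $p$-adic estimate is obtained by following denominators
through a nonlinear recursion in two systems of coordinates. The $p$-adic
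associators are then transferred to the Lie algebra $\mathfrak{gt}$,
approximated there by rational elements up to each degree, and transferred
back. Finally, the resulting truncations are made compatible by means of a
group ${\rm GRT}_\nat$ and its logarithm. None of these steps is needed here.
We rely only on three classical facts, collected in Theorem \ref{classical},
all of which are also used in \cite{APS}. No result of \cite{APS} is assumed.
Our argument applies equally when $D(n)$ is replaced by the Minkowski number
$M(n)$, a divisor of $D(n)$ (Theorem \ref{sharp}). For this bound the extension
property was left open in \cite[Remark 4.2]{APS}.

Several ideas are borrowed. The use of Galois-fixed associators at all primes,
the choice of $\lambda$, the statements of Proposition \ref{fixed} and Theorem
\ref{estimate}, and the observation that exponentiation respects the bound
$b_p$ are due to \cite{APS}. Correcting an associator one degree at a time is
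Drinfeld's method \cite[\S5]{Dr}; see also \cite{BN}. Litt \cite{Litt1,Litt2}
estimated denominators of Galois eigenvectors in modules of paths, and pointed
out that his bounds are related to those of \cite{APS}. Formula \eqref{intro}
is Lagrange interpolation in such a module. Splitting by the eigenvalues
$\lambda^n$ also underlies the formality proofs of \cite{Petersen,BH}.

\section{Associators and the Grothendieck--Teichm\"uller group}

\subsection{The associator equations}
Let $\K$ be $\Q$ or $\Q_p$. For $u\in\K\ser{x,y}$, we write $u_n$ for the
component of degree $n$. The symbol $O(n)$ stands for a series without terms of
degree less than $n$, and $R\langle x,y\rangle^n$ for the $R$-span of the words
of length $n$. The coproduct $\Delta$ is the one for which $x$ and $y$ are
primitive. The graded Lie algebra $\mathfrak t_4$ has generators
$t_{ij}=t_{ji}$ of degree one ($1\leq i\neq j\leq4$) and relations
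$[t_{ij},t_{ik}+t_{jk}]=[t_{ij},t_{kl}]=0$ for distinct $i,j,k,l$.

For $\mu\in\K^*$, the set $\Assoc_\mu(\K)$ consists of the series
$\Phi=1+O(1)$ satisfying
\begin{gather*}
\Delta\Phi=\Phi\otimes\Phi,\qquad \Phi(x,y)\,\Phi(y,x)=1,\\
e^{\mu x/2}\,\Phi(z,x)\,e^{\mu z/2}\,\Phi(y,z)\,e^{\mu y/2}\,\Phi(x,y)=1
\qquad(z=-x-y),
\end{gather*}
and, in the completed enveloping algebra of $\mathfrak t_4$,
\begin{multline*}
\Phi(t_{12},t_{23}+t_{24})\,\Phi(t_{13}+t_{23},t_{34})\\
=\Phi(t_{23},t_{34})\,\Phi(t_{12}+t_{13},t_{24}+t_{34})\,\Phi(t_{12},t_{23}).
\end{multline*}
The polynomials $1+\Phi_1+\dots+\Phi_k$ which satisfy these four equations in
degrees at most $k$ form the set $\Assoc^{(k)}_\mu(\K)$. In particular,
$\Assoc_\mu^{(0)}(\K)=\{1\}$.

In the degree $n$ part of the equations, $\Phi_n$ can only be multiplied by
constant terms. This part is therefore a finite linear system
\begin{equation}\label{linear}
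L_n(\Phi_n)=c_n(\mu;\Phi_1,\dots,\Phi_{n-1}),
\end{equation}
where the linear map $L_n$ and the polynomial map $c_n$ are defined over $\Q$
and depend only on $n$. The kernel of $L_n$ consists of the Lie polynomials of
degree $n$ which satisfy the linearized symmetry, hexagon and pentagon
equations. It is the component $\grt_n(\K)$ of the graded
Grothendieck--Teichm\"uller Lie algebra. Thus, if two elements of
$\Assoc^{(n)}_\mu(\K)$ agree below degree $n$, their difference lies in
$\grt_n(\K)$.

\subsection{Actions of ${\rm GT}$ and ${\rm GRT}$}
For a series $g=1+O(1)$ and a scalar $\lambda\in\K^*$, consider the linear
operators
\[
S_g\,u=u(gxg^{-1},y)\,g,\qquad \Lambda u=u(\lambda x,\lambda y)
\]
on $\K\ser{x,y}$. The first one is the usual Ihara action. It sends $1$ to $g$,
and it does not change the lowest nonzero component of a series. The second one
maps $\Assoc_1(\K)$ to $\Assoc_\lambda(\K)$. Direct substitution gives
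\begin{equation}\label{rules}
S_gS_h=S_{S_gh},\qquad \Lambda S_g=S_{\Lambda g}\,\Lambda .
\end{equation}
The infinitesimal version of $S_g$ is the operator
$s_\psi u=d_\psi(u)+u\psi$, where $d_\psi$ is the derivation with
$d_\psi x=[\psi,x]$ and $d_\psi y=0$. The expression $s_\psi u$ is bilinear in
$\psi$ and $u$, with integer coefficients. If $\psi$ is homogeneous of degree
$n\geq1$, then $s_\psi$ raises degrees by $n$, and for $\Phi=1+O(1)$ we have
\begin{equation}\label{correct}
\exp(s_\psi)\,\Phi=\Phi+\psi+O(n+1).
\end{equation}

Put $\hat x=e^x-1$ and $\hat y=e^y-1$. We quote the following facts.

\begin{theorem}[Drinfeld, Ihara]\label{classical}
Let $p$ be a prime.
\begin{enumerate}
\item[(i)] The set $\Assoc_1(\Q_p)$ is nonempty.
\item[(ii)] For $\psi\in\grt_n(\Q_p)$, the operator $\exp(s_\psi)$ preserves
$\Assoc_1(\Q_p)$.
\item[(iii)] For each $\lambda\in\Z_p^*$, there is a series $f=1+O(2)$ in
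$\Z_p\ser{\hat x,\hat y}$ such that $S_\Phi f\in\Assoc_\lambda(\Q_p)$ for all
$\Phi\in\Assoc_1(\Q_p)$.
\end{enumerate}
\end{theorem}

For (i), see \cite[Proposition 5.3]{Dr}. Statement (ii) is the action
$\Phi\mapsto S_g\Phi$ of the group ${\rm GRT}$, restricted to the one-parameter
subgroup generated by $\psi$ \cite[\S5]{Dr}. (Drinfeld's definition of $\grt$
contains one more equation, which he proves to be redundant; see also
\cite[\S4]{BN}.) In (iii), $(\lambda,f)\in{\rm GT}(\Q_p)$ is the image of an
element of ${\rm Gal}(\bar\Q/\Q)$ with $p$-adic cyclotomic character $\lambda$,
and $\Phi\mapsto S_\Phi f$ is its action on associators; see
\cite[\S\S4--5]{Dr} and \cite{Ihara}. The series $f$ has the stated form
because it lies in the closed commutator subgroup of the free pro-$p$ group on
$e^x$ and $e^y$.

\section{$p$-adic associators}

Fix a prime $p$. If $p$ is odd, let $\lambda>1$ be an integer which is a
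primitive root modulo $p^2$. If $p=2$, let $\lambda=5$. Choose $f$ as in Theorem
\ref{classical}(iii), and define
\[
T=S_f\Lambda,\qquad\text{that is,}\qquad
Tu=u(\lambda fxf^{-1},\lambda y)\,f .
\]

\subsection{A formula for the fixed associator}

\begin{proposition}\label{fixed}
There is $\Phi\in\Assoc_1(\Q_p)$ with $S_\Phi f=\Lambda\Phi$.
\end{proposition}

\begin{proof}
Suppose that $\Phi\in\Assoc_1(\Q_p)$ satisfies
$S_\Phi f-\Lambda\Phi=\delta+O(n+1)$, with $\delta$ homogeneous of degree $n$.
For $n=1$, any associator will do. Both $S_\Phi f$ and $\Lambda\Phi$ belong to
$\Assoc_\lambda(\Q_p)$, so $\delta\in\grt_n(\Q_p)$. Put
$\psi=\delta/(\lambda^n-1)$ and replace $\Phi$ by the associator
$\exp(s_\psi)\Phi$. By \eqref{correct}, modulo $O(n+1)$ this adds $\psi$ to
$S_\Phi f=f(\Phi x\Phi^{-1},y)\Phi$ and adds $\lambda^n\psi$ to $\Lambda\Phi$.
Their difference becomes $O(n+1)$. The $n$th step changes nothing below degree
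$n$, so the process converges to the desired associator.
\end{proof}

\begin{proposition}\label{formula}
Let $\Phi$ be as in Proposition \ref{fixed}, and let
$P_n(t)=\prod_{j=0}^{n-1}(t-\lambda^j)$. Then
\begin{equation}\label{key}
P_n(T)(1)=P_n(\lambda^n)\,\Phi_n+O(n+1).
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{rules},
\[
S_\Phi T=S_{S_\Phi f}\,\Lambda=S_{\Lambda\Phi}\,\Lambda=\Lambda S_\Phi .
\]
Since $\Lambda$ acts in degree $j$ by $\lambda^j$, we obtain
\[
S_\Phi\,P_n(T)(1)=P_n(\Lambda)\,\Phi=P_n(\lambda^n)\,\Phi_n+O(n+1).
\]
It remains to recall that $S_\Phi$ does not change the lowest nonzero component
of a series.
\end{proof}

\subsection{Denominator estimates}
Put
\[
a_p(n)=q+v_p(q!),\qquad\text{where } q=\Big[\frac n{p-1}\Big]
\]
and $v_p$ is the $p$-adic valuation. Recall that
\begin{equation}\label{legendre}
v_p(r!)\leq\frac{r-1}{p-1}\qquad\text{for } r\geq1 .
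\end{equation}
It follows that $a_p(n)\leq b_p(n)$ for $n\geq1$. Indeed, $a_p(n)=0$ if $q=0$,
and otherwise $a_p(n)$ is an integer not exceeding $(pq-1)/(p-1)$.

\begin{theorem}\label{estimate}
The associator of Proposition \ref{fixed} satisfies
$\Phi_n\in p^{-a_p(n)}\Z_p\langle x,y\rangle^n$ for all $n\geq 1$.
\end{theorem}

\begin{proof}
We use \eqref{key}. Up to a unit of $\Z_p$, the number $P_n(\lambda^n)$ equals
$\prod_{i=1}^n(\lambda^i-1)$.

Let $p$ be odd. The substitution in the definition of $T$ sends $\hat x$ to
$f\big((1+\hat x)^\lambda-1\big)f^{-1}$ and $\hat y$ to $(1+\hat y)^\lambda-1$.
Hence $T$ preserves $\Z_p\ser{\hat x,\hat y}$, and $P_n(T)(1)$ lies in this
ring. The lowest nonzero component of a series has the same coefficients in the
variables $\hat x,\hat y$ as in $x,y$. So $P_n(\lambda^n)\Phi_n$ has
coefficients in $\Z_p$. Finally, $v_p(\lambda^i-1)$ equals $1+v_p(r)$ if
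$i=r(p-1)$, and vanishes if $p-1$ does not divide $i$. Therefore
$v_p(P_n(\lambda^n))=q+v_p(q!)=a_p(n)$.

For $p=2$, we use the ring $R=\Z_2\ser{x/2,y/2}$ instead. By \eqref{legendre},
$\hat x,\hat y\in2R$, and so $f\in1+4R$. Since also $\lambda\equiv1\bmod4$, the
operator $T$ preserves $R$ and induces the identity on $R/4R$. Each factor
$T-\lambda^j$ thus maps $R$ to $4R$, and $P_n(T)(1)\in4^nR$. So
$P_n(\lambda^n)\Phi_n$ has coefficients in $2^n\Z_2$. Finally,
$v_2(5^i-1)=2+v_2(i)$ gives $v_2(P_n(\lambda^n))=2n+v_2(n!)=n+a_2(n)$.
\end{proof}

\section{Rational associators}

\subsection{Extension over $\Q_p$}
We set $b_p(0)=0$. A series or polynomial $u$ over $\Q_p$ will be called
\emph{$p$-natural} if $u_n\in p^{-b_p(n)}\Z_p\langle x,y\rangle^n$ for all $n$.
For $j\geq0$ and $k,r\geq1$, we have
\begin{equation}\label{ineq}
b_p(j)+r\,b_p(k)+v_p(r!)\leq b_p(j+rk).
\end{equation}
Indeed, the left-hand side is an integer, and by \eqref{legendre} it is at most
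\[
\frac{p\,(j+rk)}{(p-1)^2}-\frac r{p-1}+\frac{r-1}{p-1}
=\frac{p\,(j+rk)}{(p-1)^2}-\frac 1{p-1}.
\]

\begin{proposition}\label{local}
Every $p$-natural $\Phi\in\Assoc_1^{(k)}(\Q_p)$ is the truncation of a
$p$-natural element of $\Assoc_1(\Q_p)$.
\end{proposition}

\begin{proof}
For $k=0$, this follows from Theorem \ref{estimate}, since $a_p\leq b_p$. Let
$k\geq1$. By induction, there is a $p$-natural $\Psi\in\Assoc_1(\Q_p)$ with
$\Psi=\Phi+O(k)$. The difference $\psi=\Phi_k-\Psi_k$ is a $p$-natural element
of $\grt_k(\Q_p)$. By Theorem \ref{classical}(ii) and \eqref{correct},
\[
\exp(s_\psi)\Psi=\Psi+\sum_{r\geq1}\sum_{j\geq0}\frac{s_\psi^r\Psi_j}{r!}
\]
is an associator which extends $\Phi$. The term $s_\psi^r\Psi_j/r!$ has degree
$j+rk$, and the exponent of $p$ in its denominator is at most
$b_p(j)+r\,b_p(k)+v_p(r!)$. By \eqref{ineq}, it is $p$-natural.
\end{proof}

\subsection{Natural associators}
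Let $\Assoc_\nat\subset\Assoc_1(\Q)$ and
$\Assoc^{(k)}_\nat\subset\Assoc^{(k)}_1(\Q)$ consist of the elements which are
$p$-natural for all $p$. Equivalently, $D(n)\Phi_n\in\Z\langle x,y\rangle^n$ for
all $n\geq1$. We can now prove the main theorem of \cite{APS}.

\begin{theorem}\label{main}
For each $k\geq0$, truncation maps $\Assoc_\nat$ onto $\Assoc^{(k)}_\nat$. In
particular, $\Assoc_\nat\neq\emptyset$.
\end{theorem}

\begin{proof}
The second claim is the case $k=0$ of the first one. For the first one, it
suffices to extend any $\Phi\in\Assoc_\nat^{(n-1)}$ to an element of
$\Assoc_\nat^{(n)}$, and then to iterate. Put
\[
\Gamma=D(n)^{-1}\Z\langle x,y\rangle^n,\qquad
c=c_n(1;\Phi_1,\dots,\Phi_{n-1}).
\]
By \eqref{linear}, we have to show that $c\in L_n(\Gamma)$.

The group $L_n(\Gamma)$ is a finitely generated subgroup of a rational vector
space. Choose a $\Z$-basis $e_1,\dots,e_m$ of this group, and complete it to a
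basis of the space. The coordinates of $c$ in this basis are rational. For each
prime $p$, the degree $n$ component of the extension of $\Phi$ given by
Proposition \ref{local} solves \eqref{linear} in $\Gamma\otimes\Z_p$. Hence
\[
c\in\Z_p\,e_1+\dots+\Z_p\,e_m\qquad\text{for all }p .
\]
So the first $m$ coordinates of $c$ are integers and the others vanish. That
is, $c\in L_n(\Gamma)$.
\end{proof}

\subsection{A sharper bound}
By Legendre's formula,
\begin{equation}\label{mink}
a_p(n)=\sum_{i\geq0}\Big[\frac{n}{p^i(p-1)}\Big].
\end{equation}
Thus $M(n)=\prod_pp^{a_p(n)}$ is Minkowski's bound \cite{Minkowski} for the
orders of finite subgroups of ${\rm GL}_n(\Q)$. The existence of a rational
associator with denominators dividing $M(n)$ is stated in
\cite[Remark 4.2]{APS}. The extension property holds as well.

\begin{theorem}\label{sharp}
Theorem \ref{main} remains true if $D(n)$ is replaced by $M(n)$ in the
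definitions of $\Assoc_\nat$ and $\Assoc_\nat^{(k)}$.
\end{theorem}

\begin{proof}
The proofs of Proposition \ref{local} and Theorem \ref{main} apply unchanged
once \eqref{ineq} is checked for $a_p$. The function $a_p$ is superadditive by
\eqref{mink}, so we may take $j=0$. Put $\alpha_i=k/(p^i(p-1))$, and let $l$ be
the least index with $\alpha_l<1$. Then $\alpha_l\geq1/p$, because either $l=0$
and $k\geq1$, or $\alpha_{l-1}\geq1$. Hence
\[
a_p(rk)=\sum_{i\geq0}[r\alpha_i]\geq
r\sum_{i<l}[\alpha_i]+\sum_{i\geq l}\Big[\frac r{p^{\,i-l+1}}\Big]
=r\,a_p(k)+v_p(r!).\qedhere
\]
\end{proof}

\end{document}
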